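\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Convergence of exponential Bernstein operators]{The exact order of approximation by Bernstein operators for exponential polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B_n$ be the Bernstein operator on $[a,b]$ for the exponential polynomials with eigenvalues $\lambda_0,\dots,\lambda_n$, fixing the functions that belong to the real eigenvalues $\lambda_0$ and $\lambda_1$. The other eigenvalues may be complex and may vary with $n$. Suppose that $|\im\lambda_j|\le M$ and $b-a<\pi/M$. Our first main result gives the exact order of approximation of $B_n$ as an explicit function of the eigenvalues. It implies that $B_n$ converges to the identity if and only if
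\[
\liminf_{n\to\infty}\sum_{j=0}^n\frac1{r+|\lambda_j|}\ge b-a\quad\text{for every }r>0 .
\]
The second main result allows unbounded imaginary parts: for nested spaces which remain extended Chebyshev systems on intervals of length less than $2(b-a)$, convergence is equivalent to the M\"untz condition $\sum 1/(1+|\lambda_j|)=\infty$. The factor $2$ cannot be lowered.

2020 Mathematics Subject Classification: \emph{Primary: 41A36, Secondary 41A25, 41A30, 41A50}

Key words and phrases: \emph{Bernstein operator, exponential polynomial, extended Chebyshev system, M\"untz theorem, Toda lattice}
\end{abstract}

\maketitle

\section{Introduction}

Given a vector $\Lambda_n=(\lambda_0,\dots,\lambda_n)$ of complex numbers, write $D=d/dx$ and
\[
E_{\Lambda_n}:=\{f\in C^\infty(\mathbb R):(D-\lambda_0)\cdots(D-\lambda_n)f=0\}.
\]
The elements of this space are the \emph{exponential polynomials} with \emph{eigenvalues} $\lambda_j$. We call a vector \emph{admissible} on a compact interval if its space is closed under complex conjugation and is an extended Chebyshev system there. The latter means that a non-zero element has fewer zeros in the interval, counted with multiplicity, than the dimension of the space. For admissible $\Lambda_n$ there is a \emph{Bernstein basis} $p_{n,0},\dots,p_{n,n}$, positive on $(a,b)$, in which $p_{n,k}$ vanishes to order $k$ at $a$ and to order $n-k$ at $b$.

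Aldaz, Kounchev and Render \cite[Theorem 9 and its proof]{AKR} showed that admissibility survives when a real eigenvalue is appended, and that a vector whose space is closed under conjugation is admissible on $[a,b]$ as soon as
\begin{equation}\label{strip}
|\im\lambda_j|\le M\ \text{ for all }j,\qquad (b-a)M<\pi .
\end{equation}
Under this condition, and for real $\lambda_0,\lambda_1$, they constructed the unique operator
\[
B_nf=\sum_{k=0}^n\alpha_kf(t_k)p_{n,k},\qquad \alpha_k>0,\quad t_k\in[a,b],
\]
which fixes $E_{(\lambda_0,\lambda_1)}$. For its existence it is enough that $(\lambda_2,\dots,\lambda_n)$ be admissible, see \cite{AKR2}, \cite{Maz}. Throughout this paper $\lambda_0$ and $\lambda_1$ are fixed real numbers, possibly equal. As in \cite{AKR}, the other eigenvalues may depend on $n$, and $n\ge 2$ runs through an infinite set of integers. We say that $B_n$ \emph{converges} if $\|B_nf-f\|\to0$ for all $f\in C[a,b]$, the norm being the uniform one.

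The convergence theorem in \cite[Theorem 23]{AKR} is a sufficient condition. It requires a third fixed real eigenvalue, an asymptotic relation for certain quotients of basis functions, and that the \emph{mesh} $h_n:=\max_k(t_{k+1}-t_k)$ tend to $0$. The last two hypotheses are not expressed in terms of the eigenvalues. Convergence was known for equidistant eigenvalues \cite{MoNe}, and was later proved for special M\"untz spaces in \cite{Maz}. The closest earlier result is due to Ait-Haddou and Mazure \cite{AM13}: for \emph{nested} M\"untz spaces with \emph{real} exponents on a positive interval, density implies convergence (see also \cite{Ait}). In \cite{AM16} they proved that for nested spaces convergence is equivalent to the convergence of dimension elevation, and they treated the spaces obtained by repeated integration of a fixed space of exponential polynomials. For general Chebyshev spaces density does not imply convergence \cite{AMR}. We know of no earlier characterization of convergence for variable eigenvalues or for general complex ones, and of no earlier determination of the order of approximation for general real ones.

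Our first main result (Section 5, Theorem \ref{Main}) settles both questions under the hypothesis (\ref{strip}). Define positive numbers $R_n$ and $\rho_n$ by
\begin{equation}\label{defR}
\sum_{j=0}^n\frac1{R_n+|\re\lambda_j-\lambda_0|}=b-a,\qquad
\rho_n^2=\sum_{j=0}^n\frac1{(R_n+|\re\lambda_j-\lambda_0|)^2}.
\end{equation}
Then the largest error of $B_n$ on the unit ball of the Lipschitz functions is comparable to $\rho_n$, and the error for $e^{\lambda x}$ with real $\lambda\ne\lambda_0,\lambda_1$ is comparable to $\rho_n^2$. The constants do not depend on $n,\lambda_2,\dots,\lambda_n$. In the polynomial case one recovers $\rho_n^2=(b-a)^2/(n+1)$. A necessary and sufficient condition for convergence follows (Corollary \ref{Crit}). For variable eigenvalues it involves the length of the interval.

One would like to drop (\ref{strip}), and to prove for nested spaces that the M\"untz condition implies convergence whenever the operators exist. This is false (Example \ref{Trig}). Our second main result (Section 6, Theorem \ref{Main2}) says that it becomes true, with no restriction on the imaginary parts, if admissibility persists on intervals up to twice as long as $[a,b]$. The same example shows that no smaller factor will do.

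The method is to view the Bernstein basis functions as probability densities, and to let the length of the interval vary. Section 2 contains the resulting relations between their means and variances. In Section 3 we deduce that $h_n\to0$ by itself is necessary and sufficient for convergence. Section 4 treats real eigenvalues.

\section{Recursive relations for Bernstein bases}

In all proofs we take $[a,b]=[0,T]$. Let $\Gamma$ be a vector with $N\ge0$ entries, admissible on $[0,T]$, and let $0<s\le T$. For $1\le k\le N$ let $q_k\in E_\Gamma$ have a zero of order $k-1$ at $0$, a zero of order $N-k$ at $s$, and integral $1$ over $[0,s]$. It is positive on $(0,s)$ and depends smoothly on $s$. We extend it by zero outside $[0,s]$ and regard it as a probability measure, so that $D$ acts in the sense of distributions. Let $q_0=\varepsilon_0$ and $q_{N+1}=\varepsilon_s$ be the unit masses at the endpoints. Denote the mean of $q_k$ by $m_k$ and its variance by $S_k$, and put
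\[
\delta_k:=m_{k+1}-m_k,\qquad \theta_k:=\dot m_k,\qquad \Sigma(\Gamma):=\max_k S_k(T)^{1/2},
\]
where a dot stands for $\partial/\partial s$. Thus $\sum_k\delta_k=s$, $\theta_0=0$ and $\theta_{N+1}=1$.

We shall use two symmetries. The \emph{reflection} $x\mapsto s-x$ replaces $\Gamma$ by $-\Gamma$ and $k$ by $N+1-k$. Next, for real $z$ let $\hat q_k(z)=\int e^{-zx}q_k$. The measures $e^{-zx}q_k/\hat q_k(z)$ are those of the vector $\Gamma-z$, and we mark their means, variances, etc.\ with a superscript $z$. Then
\[
m_k^z=-\partial_z\log\hat q_k(z),\qquad S_k^z=-\partial_zm_k^z .
\]

\begin{lemma}\label{L1}
For $1\le k\le N$ there are positive smooth functions $A_k,C_k$ of $s$ such that
\begin{equation}\label{rec}
Dq_k=A_k(q_{k-1}-q_k)-C_k(q_{k+1}-q_k),\qquad \dot q_k=C_k(q_{k+1}-q_k).
\end{equation}
The density $q_k$ is log-concave, $\delta_0,\dots,\delta_N$ are positive, and
\begin{equation}\label{theta}
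\theta_k=C_k\delta_k,\qquad 1-\theta_k=A_k\delta_{k-1},\qquad \dot S_k=C_k(S_{k+1}-S_k+\delta_k^2).
\end{equation}
\end{lemma}

\begin{proof}
The orders of the zeros show that $Dq_k$ is a combination of $q_{k-1},q_k,q_{k+1}$; for $k=1$ and $k=N$ the jumps of $q_k$ supply the point masses. The signs of the outer coefficients are read off at the endpoints, and the middle one is determined by $\int Dq_k=0$. For $k<N$ the function $\dot q_k\in E_\Gamma$ vanishes at least to order $k-1$ at $0$, and at $s$ it has the same leading term as $-Dq_k$. So $\dot q_k-C_kq_{k+1}$ is a multiple of $q_k$. For $k=N$ the same is true, because the moving endpoint contributes $q_N(s)\varepsilon_s=C_N\varepsilon_s$. Since $\int\dot q_k=0$, we get (\ref{rec}).

For $1\le k<N$ every function $q_{k+1}-cq_k$ has at least $N-2$ zeros at the endpoints, hence at most one in $(0,s)$. Therefore $q_{k+1}/q_k$ increases strictly from $0$ to $\infty$. This gives $\delta_k>0$ (the cases $k=0,N$ are obvious), and by (\ref{rec}) it shows that $q_k'/q_k$ is non-increasing. Finally, (\ref{theta}) follows by integrating (\ref{rec}) against $x$ and $(x-m_k)^2$.
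\end{proof}

Now let $\lambda$ be real, and mark with a tilde the objects belonging to $\tilde\Gamma=(\Gamma,\lambda)$. Put
\[
x_k:=\tilde m_k-m_{k-1},\qquad y_k:=m_k-\tilde m_k ,
\]
so that $\delta_{k-1}=x_k+y_k$, $\tilde\delta_k=y_k+x_{k+1}$ and $y_0=x_{N+2}=0$. The first two formulas of the next lemma are normalized forms of known ones, cf.\ \cite[Proposition 11]{AKR} and \cite[Section 2]{AKR3}.

\begin{lemma}\label{L2}
There are numbers $\tau_k\in(0,1)$, $1\le k\le N$, and $u_k,v_k>0$, $1\le k\le N+1$, such that $v_k-u_k=\lambda$ and
\begin{equation}\label{elev}
q_k=\tau_k\tilde q_k+(1-\tau_k)\tilde q_{k+1},\qquad (D-\lambda)\tilde q_k=u_kq_{k-1}-v_kq_k .
\end{equation}
For $1\le k\le N+1$ we have $v_k\ge\tilde C_k$, $x_k>0$, $y_k>0$, and
\begin{gather}
\tilde\theta_k=v_ky_k,\qquad 1-\tilde\theta_k=u_kx_k,\label{xy}\\
\dot{\tilde S}_k=v_k(S_k-\tilde S_k+y_k^2)=u_k(S_{k-1}-\tilde S_k+x_k^2).\label{var}
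\end{gather}
\end{lemma}

\begin{proof}
Since $E_\Gamma\subset E_{\tilde\Gamma}$ and $(D-\lambda)E_{\tilde\Gamma}=E_\Gamma$, we obtain (\ref{elev}) as before from the orders of the zeros, the signs at the endpoints and the total masses. The first formula also holds with $\tau_0=1$ and $\tau_{N+1}=0$. Inserting it into the second and comparing with (\ref{rec}) yields $\tilde C_k=v_k(1-\tau_k)$. Hence $\dot{\tilde q}_k=v_k(q_k-\tilde q_k)$, which gives the first equalities in (\ref{xy}) and (\ref{var}). The other two follow on integrating the second formula of (\ref{elev}) against $x-\tilde m_k$ and $(x-\tilde m_k)^2$. By (\ref{theta}) we have $0<\tilde\theta_k<1$, so $x_k,y_k>0$.
\end{proof}

\begin{lemma}\label{L3}
For $0\le k\le N$ we have $|S_{k+1}-S_k|<\delta_k^2$ and $|\partial_z\delta_k^z|<(\delta_k^z)^2$. For $1\le k\le N$ we have $\dot S_k>0$.
\end{lemma}

\begin{proof}
Take $\lambda=0$ in Lemma \ref{L2}. Then $u_{k+1}=v_{k+1}=1/\delta_k$, and (\ref{var}) gives $S_{k+1}-S_k=x_{k+1}^2-y_{k+1}^2$. This proves the first inequality. The second is the first one for $\Gamma-z$, and the third follows from (\ref{theta}).
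\end{proof}

\section{The Bernstein operator and its nodes}

Let $(\lambda_2,\dots,\lambda_n)$ be admissible on $[0,T]$. Conjugating $B_n$ with multiplication by $e^{\lambda_0x}$ subtracts $\lambda_0$ from all eigenvalues and leaves the nodes unchanged. So in proofs we may assume that $\lambda_0=0$. We then write $\gamma=\lambda_1$ and $\varphi(x)=(e^{\gamma x}-1)/\gamma$, with $\varphi(x)=x$ if $\gamma=0$. In this section the constants implied by $\lesssim$ and $\asymp$ depend only on $T$ and $\gamma$.

We apply Lemma \ref{L2} with $s=T$, $\Gamma=(\lambda_2,\dots,\lambda_n)$ and $\lambda=\gamma$. Put $F_0=1$, $F_{n+1}=0$, $F_k(x)=\int_0^x\tilde q_k$ for $1\le k\le n$, and $P_k=F_k-F_{k+1}$.

\begin{proposition}\label{Nodes}
We have $B_nf=\sum_{k=0}^nf(t_k)P_k$, where $t_k=\int_0^1m_k^{\gamma t}\,dt$. Moreover $t_{k+1}-t_k\asymp\delta_k$.
\end{proposition}

\begin{proof}
The function $P_k\in E_{\Lambda_n}$ has zeros of order $k$ at $0$ and $n-k$ at $T$, so it is a positive multiple of $p_{n,k}$. Clearly $\sum_kP_k=1$. With $t_k$ as stated we have $\hat q_k(\gamma)=e^{-\gamma t_k}$, so (\ref{elev}) gives $u_ke^{-\gamma t_{k-1}}=v_ke^{-\gamma t_k}$. Together with $v_k-u_k=\gamma$ (or with (\ref{xy}) if $\gamma=0$) this implies
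\[
\varphi(t_k)-\varphi(t_{k-1})=e^{\gamma t_{k-1}}/u_k=e^{\gamma t_k}/v_k .
\]
Hence $D-\gamma$ maps $\sum_k(\varphi(t_k)-\varphi(t_{k-1}))\tilde q_k$ to $\varepsilon_0-e^{\gamma T}\varepsilon_T$. That is,
\begin{equation}\label{phi}
\sum_{k=1}^n(\varphi(t_k)-\varphi(t_{k-1}))\tilde q_k=\varphi'\quad\text{on }(0,T).
\end{equation}
Integration gives $\sum_k\varphi(t_k)P_k=\varphi$, and the formula for $B_n$ follows by uniqueness. The last claim holds because $|\partial_z\log\delta_k^z|\le T$ by Lemma \ref{L3}.
\end{proof}

We need two standard facts about a log-concave density with standard deviation $\sigma$, see \cite[Section 5]{LV}: it is bounded by $1/\sigma$, and its mass at distance more than $t\sigma$ from the mean is at most $e^{1-t}$.

\begin{proposition}\label{Mom}
Let $\lambda_0=0$ and $\Sigma=\Sigma(\lambda_1,\dots,\lambda_n)$. Then $h_n\lesssim\Sigma\lesssim h_n^{1/2}$ and
\begin{equation}\label{mom}
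\max_x\sum_k|t_k-x|P_k(x)\asymp\Sigma,\qquad \max_x\sum_k(t_k-x)^2P_k(x)\asymp\Sigma^2 .
\end{equation}
Furthermore $\Sigma(\lambda_1,\dots,\lambda_n,0,\dots,0)\lesssim\Sigma$, whatever the number of zeros.
\end{proposition}

\begin{proof}
By (\ref{phi}), $\tilde q_k\lesssim1/(t_k-t_{k-1})$. A density bounded by $K$ has variance at least $1/(12K^2)$, so $h_n\lesssim\Sigma$. By Lemma \ref{L3},
\[
\tilde S_k\le\sum_j\tilde\delta_j^{\,2}\le T\max_j\tilde\delta_j\le2T\max_j\delta_j\lesssim h_n .
\]

Lemma \ref{L2}, applied to the shifted vectors, gives $m_{k-1}^z<\tilde m_k^z<m_k^z$. Hence $\int_0^1\tilde m_k^{\gamma t}dt$ lies between $t_{k-1}$ and $t_k$. Since $\tilde S_k^z\le e^{|z|T}\tilde S_k$, this integral differs from $\tilde m_k$ by $O(\Sigma^2)$. Thus both $t_{k-1}$ and $t_k$ are within $O(\Sigma)$ of $\tilde m_k$. If $t>0$ and $t_l$ is the first node with $t_l\ge x+t$, then log-concavity yields
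\[
\sum_{t_k\ge x+t}P_k(x)=F_l(x)\lesssim e^{-t/\Sigma}.
\]
The nodes $t_k\le x-t$ are treated in the same way, and the upper bounds in (\ref{mom}) follow.

Next choose $l$ with $\tilde S_l=\Sigma^2$, and points with $F_l(x')=1/4$ and $F_l(x'')=3/4$. As $\tilde q_l\le1/\Sigma$, we have $x''-x'\ge\Sigma/2$. So either $t_l\ge x'+\Sigma/4$ or $t_l\le x''-\Sigma/4$. Since $\sum_{k\ge l}P_k(x')=\sum_{k<l}P_k(x'')=1/4$, the first maximum in (\ref{mom}) is at least $\Sigma/16$. The Cauchy--Schwarz inequality gives the lower bound for the second.

Because $B_n$ fixes $1$ and $\varphi$, we have $B_n\varphi^2(x)-\varphi(x)^2=\sum_k(\varphi(t_k)-\varphi(x))^2P_k(x)$. Therefore
\begin{equation}\label{phi2}
\|B_n\varphi^2-\varphi^2\|\asymp\Sigma^2 .
\end{equation}
By the second main result of \cite{AKR3}, if the space is enlarged by one dimension and still has a non-negative Bernstein basis, then $B_nf\ge B_{n+1}f\ge f$ for every convex function $f$ of $\varphi$. So appending zeros does not increase the left hand side of (\ref{phi2}), which proves the last claim.
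\end{proof}

Let $\omega(f,\cdot)$ denote the modulus of continuity. From (\ref{mom}) and $|f(t)-f(x)|\le(1+|t-x|/\Sigma)\,\omega(f,\Sigma)$ we get, for $\lambda_0=0$,
\begin{equation}\label{mod}
\|B_nf-f\|\lesssim\omega(f,\Sigma).
\end{equation}
Combining (\ref{phi2}) and (\ref{mod}) with $h_n\lesssim\Sigma\lesssim h_n^{1/2}$, we see that only one of the hypotheses in \cite[Theorem 23]{AKR} is needed.

\begin{theorem}\label{Mesh}
Suppose that $(\lambda_2,\dots,\lambda_n)$ is admissible on $[a,b]$ for each $n$. Then $B_n$ converges if and only if $h_n\to0$.
\end{theorem}

\section{Real eigenvalues}

In this section $\Gamma$ is a real vector, hence admissible on every interval. Sums over $\mu\in\Gamma$ count multiplicities. Define $R,\rho>0$ by
\[
\frac1R+\sum_{\mu\in\Gamma}\frac1{R+|\mu|}=T,\qquad \rho^2=\frac1{R^2}+\sum_{\mu\in\Gamma}\frac1{(R+|\mu|)^2}.
\]
Our aim is to compare $\Sigma(\Gamma)$ with $\rho$. We begin with the distances between the means.

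\begin{proposition}\label{Gap}
Let $\Theta(\eta)=\eta+\sum_{\mu\in\Gamma}\eta/(|\mu|\eta+3)$. Then $\Theta(\delta_k(s))\le s$ for all $k$ and $s>0$. In particular $\delta_k(s)\le3/R$ for $s\le T$.
\end{proposition}

\begin{proof}
The second claim follows from the first, since $\Theta$ is increasing and $\Theta(3/R)\ge T$. For $N=0$ we have $\Theta(\delta_0)=s$. Assume the first claim for $\Gamma$, and suppose that it fails for $\tilde\Gamma=(\Gamma,\lambda)$. The function $\tilde\Theta(\tilde\delta_k(s))-s$ tends to $0$ as $s\to0$. So there are $k$ and $s$ such that $\eta:=\tilde\delta_k(s)$ satisfies
\begin{equation}\label{touch}
\tilde\Theta(\eta)>s,\qquad \tilde\theta_{k+1}-\tilde\theta_k=\dot{\tilde\delta}_k(s)\ge1/\tilde\Theta'(\eta)>0 .
\end{equation}

Let $H=\max_j\delta_j(s)$ and $\psi(y)=y/H+\lambda y(H-y)/H$. For $1\le j\le N+1$ we have $x_j+y_j\le H$ and, by (\ref{xy}),
\[
\frac{\tilde\theta_j}{y_j}-\frac{1-\tilde\theta_j}{x_j}=\lambda .
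\]
Replacing $x_j$ by $H-y_j$ increases the left hand side, and replacing $y_j$ by $H-x_j$ decreases it. Hence $\psi(y_j)\le\tilde\theta_j\le\psi(H-x_j)$. As $\psi(0)=0$ and $\psi(H)=1$, we have for all $0\le k\le N+1$
\[
\psi(y_k)\le\tilde\theta_k,\qquad \tilde\theta_{k+1}\le\psi(H-x_{k+1}).
\]
The polynomial $\psi$ has degree at most two, so on $[0,H]$ it crosses each level in $(0,1)$ exactly once. Thus (\ref{touch}) forces $y_k<H-x_{k+1}$, i.e.\ $\eta<H$. Since $|\psi'|\le|\lambda|+1/H\le|\lambda|+1/\eta$ on $[0,H]$, we conclude that
\[
H-\eta\ge\frac{\tilde\theta_{k+1}-\tilde\theta_k}{|\lambda|+1/\eta}\ge d:=\frac{\eta}{(|\lambda|\eta+1)\tilde\Theta'(\eta)} .
\]

Checking each term of $\Theta$ separately, one finds that
\[
\Theta(\eta+d)-\Theta(\eta)\ge\frac{\eta\,\Theta'(\eta)}{\eta/d+1}.
\]
Moreover, using $\Theta'\ge1$,
\[
\frac\eta d+1=(|\lambda|\eta+1)\Theta'(\eta)+\frac{3(|\lambda|\eta+1)}{(|\lambda|\eta+3)^2}+1\le(|\lambda|\eta+3)\Theta'(\eta).
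\]
Therefore $s\ge\Theta(H)\ge\Theta(\eta+d)\ge\tilde\Theta(\eta)$, contradicting (\ref{touch}).
\end{proof}

\begin{proposition}\label{Upper}
$\Sigma(\Gamma)^2\le432\rho^2$.
\end{proposition}

\begin{proof}
Let $1\le k\le N$. After a reflection we may assume that $\Gamma$ has at least $k$ non-positive entries. Put $z_0=R/12$.

1. If $\lambda<0$ in Lemma \ref{L2}, then $x_k<1/u_k<1/|\lambda|$. So (\ref{var}) and Lemma \ref{L3} give $\tilde S_k\le S_{k-1}+\lambda^{-2}$. We use this $k$ times, removing from $\Gamma-z_0$ entries $\mu-z_0$ with $\mu\le0$. Since $S_0=0$, the result is
\[
S_k^{z_0}\le\sum_{\mu\in\Gamma}(z_0+|\mu|)^{-2}\le144\rho^2 .
\]

2. It remains to show that $\dot S_k\le3\dot S_k^{z_0}$ for $s\le T$, because both variances vanish as $s\to0$. Take $\lambda=0$ in Lemma \ref{L2}, and put
\[
g(z)=(1-\tau_k)\hat{\tilde q}_{k+1}(z)/\hat q_k(z),\qquad d(z)=\tilde\delta_k^z .
\]
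By (\ref{elev}), $0<g<1$ and $g/(1-g)$ is a constant multiple of $\hat{\tilde q}_{k+1}/\hat{\tilde q}_k$. Hence $G:=-g'=g(1-g)d$. Lemma \ref{L3} gives $|d'|\le d^2$, so $|G'|\le2dG$. Next, (\ref{rec}) and (\ref{elev}) show that $\dot q_k=-\theta_kD\tilde q_{k+1}$. Thus $\partial_s\log\hat q_k(z)=-\kappa zg(z)$, where $\kappa>0$ does not depend on $z$. Differentiating twice in $z$ we obtain
\[
\dot S_k^z=\kappa(2G(z)+zG'(z)).
\]
Appending $0$ to $\Gamma$ increases $R$, so $d(0)\le3/R$ by Proposition \ref{Gap}. As $|(1/d)'|\le1$, we have $d\le4/R$ on $[0,z_0]$. Consequently $G(z_0)\ge e^{-2/3}G(0)$, and
\[
\dot S_k^{z_0}\ge\tfrac43\kappa G(z_0)\ge\tfrac23e^{-2/3}\dot S_k\ge\tfrac13\dot S_k .\qedhere
\]
\end{proof}

A lower bound is easier to obtain after zeros have been appended to $\Gamma$. By Proposition \ref{Mom} this will suffice.

\begin{proposition}\label{Lower}
For some $\ell\ge1$, the vector $\Gamma'$ obtained by appending $2\ell-1$ zeros to $\Gamma$ satisfies $\Sigma(\Gamma')^2\ge\rho^2/1024$.
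\end{proposition}

\begin{proof}
Fix $z>0$ and an integer $\ell\ge1$. Let $\nu$ be the number of non-positive entries of $\Gamma$, and let $\xi=s-\sum_{\mu\in\Gamma}1/(z+|\mu|)$. We claim that the variances belonging to $\Gamma'$ satisfy, for $0\le j\le2\ell$ and $0<s\le T$,
\begin{equation}\label{barrier}
S_{\nu+j}(s)\ge\phi_j(\xi):=\frac{\min(j,2\ell-j)}{32z^2}\bigl(1-e^{1-z\xi/\ell}\bigr).
\end{equation}

1. We use induction on the length of $\Gamma$. If $\Gamma$ is empty, we are dealing with beta distributions, and
\[
S_j=\frac{j(2\ell-j)s^2}{4\ell^2(2\ell+1)}\ge\frac{\min(j,2\ell-j)s^2}{12\ell^2}.
\]
Then (\ref{barrier}) follows from $1-e^{1-t}\le t-1\le t^2/4$.

2. Let $\Gamma$ be non-empty. The claim is invariant under reflection when all entries of $\Gamma$ are positive, so we may assume that $\Gamma$ has an entry $\lambda\le0$. We apply Lemma \ref{L2}, with tildes referring to $\Gamma'$ and plain letters to $\Gamma'$ with $\lambda$ removed. Suppose that (\ref{barrier}) fails. Choose $j$ and $s$ which minimize $\tilde S_{\nu+j}(s)-\phi_j(\xi)$, and put $k=\nu+j$. Then $\phi_j(\xi)>\tilde S_k\ge0$, so $0<j<2\ell$ and $z\xi>\ell$. Write $\phi'=\phi_j'(\xi)$. By minimality,
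\begin{equation}\label{min}
\dot{\tilde S}_k\le\phi'\le\frac1{32z},\qquad \tilde S_{k+1}-\tilde S_k\ge-\frac1{32z^2}.
\end{equation}
The induction hypothesis and $1-e^{-t}\ge t/(1+t)$ give
\[
S_{k-1}-\tilde S_k>\phi_j\Bigl(\xi+\frac1{z+|\lambda|}\Bigr)-\phi_j(\xi)\ge\frac{\phi'}{|\lambda|+2z}.
\]
Inserting this into (\ref{var}) and using (\ref{xy}), we find
\[
\phi'>\frac{u_k\,\phi'}{|\lambda|+2z}+\frac{(1-\tilde\theta_k)^2}{u_k},\qquad u_k=|\lambda|+v_k .
\]
It follows first that $v_k<2z$, and then that $(1-\tilde\theta_k)^2<2z\phi'\le1/16$. Thus $\tilde C_k<2z$ and $\tilde\theta_k>3/4$. Now (\ref{theta}) yields
\[
\dot{\tilde S}_k=\tilde C_k(\tilde S_{k+1}-\tilde S_k)+\frac{\tilde\theta_k^2}{\tilde C_k}\ge-\frac2{32z}+\frac9{32z},
\]
which contradicts (\ref{min}). This proves (\ref{barrier}).

3. Take $s=T$ and $z=2R$. Then
\[
\xi=\frac1R+\sum_{\mu\in\Gamma}\frac R{(R+|\mu|)(2R+|\mu|)}\ge\max\Bigl(\frac1R,\frac{R\rho^2}2\Bigr).
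\]
Let $\ell=\lfloor R\xi\rfloor$, so that $R\xi/2\le\ell\le z\xi/2$. For $j=\ell$ the bound (\ref{barrier}) is at least $\ell/(256R^2)\ge\rho^2/1024$.
\end{proof}

\section{Convergence of the Bernstein operator}

Under the hypothesis (\ref{strip}) the imaginary parts affect the basis only by a bounded factor. To see this, recall that $f\ge0$ is called $\mathrm{MTP}_2$ if $f(x\vee y)f(x\wedge y)\ge f(x)f(y)$, the maximum and minimum being taken in each coordinate. Products of such functions are $\mathrm{MTP}_2$. If $f(x,y)$ is $\mathrm{MTP}_2$ and $g$ is bounded and non-decreasing in each variable, then $\int g(y)f(x,y)\,dy/\int f(x,y)\,dy$ is non-decreasing in each coordinate of $x$. This is a form of the Holley--Preston inequality, see \cite[Section 2]{KaRi}.

\begin{lemma}\label{Sand}
Let $E_\Gamma$ be closed under conjugation, with $|\im\mu|\le M$ for $\mu\in\Gamma$ and $MT<\pi$. Put $K=1/T-M\cot MT$, or $K=0$ if $M=0$. Then for $s=T$ the densities $q_k$ of $\Gamma$ and of $\re\Gamma$ have a quotient between $e^{-KT}$ and $e^{KT}$. In particular $e^{-KT}\le\Sigma(\Gamma)^2/\Sigma(\re\Gamma)^2\le e^{KT}$.
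\end{lemma}

\begin{proof}
Let $\Gamma_1$ be any vector satisfying the hypotheses. Form $\Gamma_2$ by replacing either one real entry $\mu$ by $\mu+K$, or one pair $\mu\pm i\nu$, $\nu>0$, by $(\mu+K,\mu+K)$. We claim that $q_k^{\Gamma_2}/q_k^{\Gamma_1}$ is non-decreasing.

Write $E_{\Gamma_i}=\{f:L_0f\in Z_i\}$, where $L_0$ is the operator of the common entries and $Z_i$ is the space of the remaining one or two. On $[0,T]$ the operator $L_0$ is a product of factors $D-\alpha(x)$ with smooth real $\alpha$, because
\[
(D-\mu)^2+\nu^2=(D-\mu-\chi)(D-\mu+\chi),\qquad \chi(x)=\nu\tan\nu(x-T/2).
\]
For a space $V$ with basis $f_i$ let $\Delta_V(x)=\det(f_i(x_j))$, where $x_1<x_2<\cdots$. If $V=\{f:(D-\alpha)f\in V'\}$ and $w=\exp\int\alpha$, then up to a constant factor
\[
\Delta_V(x)=\prod_jw(x_j)\int_{x_1<y_1<x_2<y_2<\cdots}\Delta_{V'}(y)\prod_jw(y_j)^{-1}\,dy .
\]
By iteration, $\Delta_{E_{\Gamma_i}}(x)$ is an integral over interlacing rows of points, with top row $x$ and bottom row $y$. The integrand is $\Delta_{Z_i}(y)$ times a weight that does not depend on $i$. This weight is a product of positive functions of one variable and of indicators of inequalities between two variables, so it is $\mathrm{MTP}_2$.

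In the case of a real entry, $\Delta_{Z_1}=e^{\mu y}$ and $\Delta_{Z_2}/\Delta_{Z_1}=e^{Ky}$. In the case of a pair put $t=y_2-y_1$. Then
\[
\Delta_{Z_1}=e^{\mu(y_1+y_2)}\frac{\sin\nu t}{\nu}\,\mathbf 1_{\{t>0\}},\qquad \frac{\Delta_{Z_2}}{\Delta_{Z_1}}=e^{K(y_1+y_2)}\frac{\nu t}{\sin\nu t}.
\]
The first function is $\mathrm{MTP}_2$, since $\sin$ is log-concave on $(0,\pi)$. The second is non-decreasing in both variables, since $|1/t-\nu\cot\nu t|\le K$ for $|t|\le T$. So in both cases $\Delta_{E_{\Gamma_2}}/\Delta_{E_{\Gamma_1}}$ is non-decreasing in $x_k$. Let $x_1,\dots,x_{k-1}$ tend to $0$ and $x_{k+1},\dots,x_N$ to $T$. The quotient tends to a positive multiple of $q_k^{\Gamma_2}(x_k)/q_k^{\Gamma_1}(x_k)$, which proves the claim.

Replacing all entries of $\Gamma$ in turn, we see that $e^{Kx}q_k^{\re\Gamma}/q_k^\Gamma$ is non-decreasing. By reflection, $e^{-Kx}q_k^{\re\Gamma}/q_k^\Gamma$ is non-increasing. A quotient of two probability densities takes the value $1$ somewhere, and the lemma follows.
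\end{proof}

We can now prove our first main result.

\begin{theorem}\label{Main}
Let $\lambda_0,\lambda_1$ be real, let $E_{\Lambda_n}$ be closed under complex conjugation, and assume (\ref{strip}). Define $\rho_n$ by (\ref{defR}). Then the following hold, with constants depending only on $a,b,\lambda_0,\lambda_1,M$, and in c) also on $\lambda$.

a) $\|B_nf-f\|\lesssim\omega(f,\rho_n)+\rho_n\|f\|$ for every $f\in C[a,b]$.

b) $\sup\{\|B_nf-f\|:\|f\|+\mathrm{Lip}(f)\le1\}\asymp\rho_n$.

c) $\|B_ne^{\lambda x}-e^{\lambda x}\|\asymp\rho_n^2$ for every real $\lambda\ne\lambda_0,\lambda_1$.
\end{theorem}

\begin{proof}
Let $\lambda_0=0$ and $\Gamma=\re(\lambda_1,\dots,\lambda_n)$, so that the number $\rho$ of Section 4 equals $\rho_n$. Proposition \ref{Upper} gives $\Sigma(\Gamma)\lesssim\rho_n$. Proposition \ref{Lower} and the last claim of Proposition \ref{Mom} give $\Sigma(\Gamma)\gtrsim\rho_n$. By Lemma \ref{Sand},
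\[
\Sigma(\lambda_1,\dots,\lambda_n)\asymp\rho_n .
\]
Now a) and the upper bound in b) follow from (\ref{mod}). The term $\rho_n\|f\|$ accounts for the multiplication by $e^{-\lambda_0x}$ when $\lambda_0\neq0$. For the lower bound in b), apply (\ref{mom}) to the functions $|x-x_0|$. For c), write $e^{\lambda x}=g(\varphi(x))$. Then $g''(\varphi(x))=\lambda(\lambda-\gamma)e^{(\lambda-2\gamma)x}$ has constant sign. Since $B_n$ fixes $1$ and $\varphi$, Taylor's formula shows that $|B_ne^{\lambda x}-e^{\lambda x}|\asymp B_n\varphi^2-\varphi^2$ pointwise, and (\ref{phi2}) applies.
\end{proof}

\begin{corollary}\label{Crit}
Suppose that the hypotheses of Theorem \ref{Main} hold for each $n$, with the same $M$. Then $B_n$ converges if and only if
\begin{equation}\label{crit}
\liminf_{n\to\infty}\sum_{j=0}^n\frac1{r+|\lambda_j|}\ge b-a\quad\text{for every }r>0 .
\end{equation}
If the $\lambda_j$ do not depend on $n$, this says that $\sum_j1/(1+|\lambda_j|)=\infty$.
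\end{corollary}

\begin{proof}
By Theorem \ref{Main}, convergence means that $\rho_n\to0$. As $R_n^{-2}\le\rho_n^2\le T/R_n$, this is equivalent to $R_n\to\infty$. Let $\sigma_n(r)=\sum_j1/(r+|\re\lambda_j-\lambda_0|)$. The term $j=0$ shows that $\sigma_n(r)\ge\sigma_n(2r)+1/(2r)$. Hence $R_n\to\infty$ if and only if $\liminf\sigma_n(r)\ge T$ for all $r>0$. This is the same as (\ref{crit}), because $|\lambda_j|$ and $|\re\lambda_j-\lambda_0|$ differ by at most $M+|\lambda_0|$. If the $\lambda_j$ are fixed and the series converges, then $\sum_j1/(r+|\lambda_j|)\to0$ as $r\to\infty$; if it diverges, (\ref{crit}) is obvious.
\end{proof}

\begin{example}
a) If the eigenvalues in Theorem \ref{Main} are uniformly bounded, then $\rho_n^2\asymp1/n$. This applies to the vectors $(1,-1,\dots,1,-1)$, for which the question of convergence was raised in \cite{KR}.

b) Let $\lambda_0=\lambda_1=0$ and $\lambda_2=\dots=\lambda_n=-n$. Then $B_n$ converges if and only if $b-a\le1$.

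c) Let $\lambda_0=0$ and $\lambda_j=j\log j$ for $j\ge1$. Writing $R_n=J\log J$, we obtain from (\ref{defR}) that $b-a=\log(\log n/\log J)+O(1/\log J)$ and $\rho_n^2\asymp1/(J\log^2J)$. Hence $\rho_n^2\asymp n^{-e^{a-b}}(\log n)^{-2}$, so the exponent depends on the interval.
\end{example}

\section{Unbounded imaginary parts}

Let $\Gamma$ be admissible with $N$ entries. By (\ref{rec}), the matrix of $D$ on $E_\Gamma$ in the basis $q_1,\dots,q_N$ is tridiagonal. Its diagonal entries are $\beta_k$, and the products of its opposite off-diagonal entries are $-w_k$, where
\[
\beta_k:=C_k-A_k,\qquad w_k:=C_kA_{k+1}.
\]
We set $C_0=A_{N+1}=0$, so that $w_0=w_N=0$. These quantities solve a Toda lattice, in keeping with the classical link between that lattice and Hankel determinants such as those in \cite[Theorem 2]{AKR}. The monotonicity below is obtained by the reflection method familiar from elliptic equations, cf.\ \cite{GNN}. This is the origin of the factor $2$.

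\begin{lemma}\label{Toda}
We have $\dot\beta_k=w_k-w_{k-1}$ and $\dot w_k=w_k(\beta_k-\beta_{k+1})$. If $\Gamma$ is admissible on $[0,s]$ for all $s<2T$, then $\dot w_k\le0$ and $\beta_1\le\dots\le\beta_N$ for $0<s\le T$.
\end{lemma}

\begin{proof}
Let $\kappa_0=1$ and $\kappa_k=q_k^{(k-1)}(0+)$. By (\ref{rec}), $\kappa_k=A_k\kappa_{k-1}$ and $\dot\kappa_k=-C_k\kappa_k$. Hence $\dot A_k=A_k(C_{k-1}-C_k)$. Reflection interchanges $A_k$ and $C_{N+1-k}$, so also $\dot C_k=C_k(A_{k+1}-A_k)$. The two equations follow, and they imply
\[
\partial_s^2\log w_k=2w_k-w_{k-1}-w_{k+1}\qquad(0<k<N).
\]
Fix $s_0<T$. For $0<s\le s_0$ put
\[
d_k(s)=w_k(2s_0-s)-w_k(s),\qquad U_k(s)=\log\frac{w_k(2s_0-s)}{w_k(s)},
\]
which have the same sign. Let $U=\sum_{0<k<N}U_k^+$, where $t^+=\max(t,0)$. In the sense of distributions,
\[
\ddot U\ge\sum_{U_k>0}(2d_k-d_{k-1}-d_{k+1})\ge\sum_{0<k<N}(2d_k^+-d_{k-1}^+-d_{k+1}^+)\ge0 .
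\]
As $s\to0$, the basis rescaled to $[0,1]$ tends to the polynomial one, so $s^2w_k(s)\to k(N-k)$. On the other hand $w_k(2s_0)$ is finite. Thus the convex function $U\ge0$ vanishes near $0$ and at $s_0$, hence identically. So $U_k\le0=U_k(s_0)$, which gives $\dot w_k(s_0)\le0$, i.e.\ $\beta_k(s_0)\le\beta_{k+1}(s_0)$. The case $s=T$ follows by continuity.
\end{proof}

\begin{proposition}\label{Sum}
Let $\Gamma$ be admissible on $[0,s]$ for all $s<2T$, and suppose that $\delta_k(T)\ge\eta>0$ for some $k$. Then $\sum_{\mu\in\Gamma}1/(1+|\mu|)$ is bounded by a constant depending only on $T$ and $\eta$.
\end{proposition}

\begin{proof}
In this proof implied constants depend on $T$ and $\eta$. Quantities without an argument are evaluated at $s=T$.

1. Put $r=2/\eta$ and $T_1=T-1/r$. Since $|\dot\delta_k|\le1$, we have $\delta_k(s)\ge1/r$ on $[T_1,T]$, and then $C_k(s),A_{k+1}(s)\le r$ by (\ref{theta}). By Lemma \ref{Toda} we have on this interval
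\[
w_k(s)\le r^2,\qquad \beta_j(s)\le r\quad(j\le k),\qquad \beta_j(s)\ge-r\quad(j>k).
\]
Let $g_j=2r-\beta_j$ for $j\le k$ and $g_j=2r+\beta_j$ for $j>k$. Then $g_j\ge\max(r,|\beta_j|)$ and $g_1\ge\dots\ge g_k$. We claim that
\begin{equation}\label{sector}
w_i\lesssim g_ig_{i+1}\quad(0<i<N),\qquad \sum_i1/g_i\lesssim1 .
\end{equation}
The index $i=k$ causes no difficulty, and by reflection it suffices to treat $i<k$.

2. Let $0<i<k$. Integrate $w_i=w_k-\sum_{i<j\le k}\dot\beta_j$ over $[T_1,T]$. Since $w_i$ is non-increasing, we get
\begin{equation}\label{wi}
w_i\le r^2+r(k-i)g_{i+1}\le2r(k-i)g_{i+1}.
\end{equation}
One of the numbers $C_i,A_{i+1}$ is at most $\sqrt{w_i}$. So $\max(A_j,C_j)\le g_i+\sqrt{w_i}$ for $j=i$ or for $j=i+1$. As $A_j\delta_{j-1}+C_j\delta_j=1$, it follows that $1/(g_i+\sqrt{w_i})\le\delta_{i-1}+\delta_i+\delta_{i+1}$. Therefore
\begin{equation}\label{count}
\sum_{0<i<k}\frac1{g_i+\sqrt{w_i}}\le3T .
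\end{equation}
Keeping only the terms with $i\ge l$ and using (\ref{wi}), we obtain
\[
k-l\le3T\bigl(g_l+\sqrt{2r(k-l)g_l}\bigr).
\]
Hence $k-l\lesssim g_l$ for $1\le l\le k$, and so $k-i\lesssim g_{i+1}$. Now (\ref{wi}) gives $w_i\lesssim g_{i+1}^2\le g_ig_{i+1}$, and (\ref{count}) completes the proof of (\ref{sector}).

3. After a diagonal similarity, the matrix of $D$ becomes $J=\mathrm{diag}(\beta_j)+Q$, where $Q$ is real, skew-symmetric and tridiagonal with entries $\pm\sqrt{w_i}$. Its eigenvalues are the entries of $\Gamma$. Let $G=\mathrm{diag}(g_j)$. By (\ref{sector}) there is $K\lesssim1$ with $|\langle Qv,v\rangle|\le K\langle Gv,v\rangle$ for all $v\in\mathbb C^N$. Let $P$ be the diagonal matrix with entries $-1$ for $j\le k$ and $1$ for $j>k$. The Hermitian part of $PQ$ has norm $\sqrt{w_k}\le r$. Thus $X=J-iy$, with $y=3r(K+1)$, satisfies
\[
\re\langle PXv,v\rangle\ge\langle Gv,v\rangle-3r\|v\|^2,\qquad |\langle Xv,v\rangle|\ge y\|v\|^2-K\langle Gv,v\rangle .
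\]
Adding $K+1$ times the first inequality to the second, we find
\[
\|G^{1/2}v\|^2\le(K+2)\,\|G^{-1/2}Xv\|\,\|G^{1/2}v\| .
\]
So $X$ is invertible and $\|G^{1/2}X^{-1}G^{1/2}\|\le K+2$. Consequently the trace norm of $X^{-1}$ is at most $(K+2)\sum_i1/g_i\lesssim1$. By Weyl's inequality the trace norm dominates the sum of the moduli of the eigenvalues. Hence $\sum_{\mu\in\Gamma}1/|\mu-iy|\lesssim1$, and the proposition follows.
\end{proof}

Here is our second main result.

\begin{theorem}\label{Main2}
Let $\lambda_0,\lambda_1$ be real, and suppose that for each $n$ the vector $(\lambda_2,\dots,\lambda_n)$ is admissible on all compact intervals of length less than $2(b-a)$. If $\sum_{j=0}^n1/(1+|\lambda_j|)\to\infty$, then $B_n$ converges. If the $\lambda_j$ do not depend on $n$, the following statements are equivalent:

a) $B_n$ converges,

b) the union of the spaces $E_{\Lambda_n}$ is dense in $C[a,b]$,

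c) $\sum_j1/(1+|\lambda_j|)=\infty$.
\end{theorem}

\begin{proof}
If $B_n$ does not converge, then by Theorem \ref{Mesh} and Proposition \ref{Nodes} there is an $\eta>0$ such that $\max_k\delta_k(T)\ge\eta$ for infinitely many $n$. For these $n$ the sums are bounded, by Proposition \ref{Sum}. This proves the first claim and $c)\rightarrow a)$. The implication $a)\rightarrow b)$ is trivial.

The implication $b)\rightarrow c)$ is well known, cf.\ \cite{LK}, and we recall the argument. Suppose that the series converges, and put $\epsilon_j=\sqrt3/|\lambda_j|$ for large $j$. Since $(1+t^2/3)\sin^2t\le t^2$, the entire function
\[
\prod_{j\ge j_0}\Bigl(1-\frac{z^2}{\lambda_j^2}\Bigr)\Bigl(\frac{\sinh\epsilon_jz}{\epsilon_jz}\Bigr)^2
\]
is bounded on the imaginary axis. Its exponential type is as small as we please if $j_0$ is large. Multiply it by $\prod_{j<j_0}(z-\lambda_j)$ and by $(\sinh(\epsilon z)/z)^{j_0+1}$, with $\epsilon>0$ small. By the Paley--Wiener theorem, the product times $e^{(a+b)z/2}$ equals $\int_a^be^{zx}g(x)\,dx$ for some non-zero $g\in L^2$. This $g$ annihilates every $E_{\Lambda_n}$.
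\end{proof}

\begin{example}\label{Trig}
Consider the sequence $0,0,0,i,-i,2i,-2i,\dots$ on $[0,T]$, and let $n=2m+2$. Then $E_{(\lambda_2,\dots,\lambda_n)}$ consists of the trigonometric polynomials of degree at most $m$, so it is admissible on every compact interval of length less than $2\pi$. For all $T<2\pi$ the operators $B_n$ exist and have strictly increasing nodes, and b) and c) of Theorem \ref{Main2} hold. That theorem gives convergence for $T\le\pi$.

Now let $\pi<T<2\pi$. By Proposition \ref{Nodes}, $t_{n-1}$ is the mean of the density proportional to $\sin^{2m}(x/2)$ on $[0,T]$. Hence $t_{n-1}\to\pi$ and $t_n-t_{n-1}\to T-\pi>0$, so $B_n$ does not converge. Thus Theorem \ref{Main2} fails if the factor $2$ is replaced by any number in $(1,2)$, or if only admissibility on $[a,b]$ is assumed.
\end{example}

\section{Final remarks}

The substitution $t=e^x$ turns exponential polynomials into M\"untz polynomials on an interval away from the origin. The problem of a Bernstein type theorem for these was posed at the end of \cite{AKR}, and solved for a fixed sequence of real exponents in \cite{AM13}. Theorem \ref{Main} supplies the order of approximation in that theorem, for exponents of arbitrary sign, order and multiplicity. Corollary \ref{Crit} and Theorem \ref{Main2} extend it to variable and to complex exponents.

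Two questions are left open. In the situation of Theorem \ref{Main2} we have no rate of convergence, and for variable eigenvalues the condition given there is sufficient but not necessary. Also, we do not know whether Corollary \ref{Crit} remains valid for bounded imaginary parts when $(b-a)M<\pi$ is replaced by admissibility on $[a,b]$. Theorem \ref{Mesh} applies in both situations.

\begin{thebibliography}{99}
\bibitem{Ait} R. Ait-Haddou, \emph{Dimension elevation in M\"untz spaces: a new emergence of the M\"untz condition}, J. Approx. Theory 181 (2014), 6--17.

\bibitem{AM13} R. Ait-Haddou, M.-L. Mazure, \emph{Approximation by M\"untz spaces on positive intervals}, C. R. Math. Acad. Sci. Paris 351 (2013), 849--852.

\bibitem{AM16} R. Ait-Haddou, M.-L. Mazure, \emph{Approximation by Chebyshevian Bernstein operators versus convergence of dimension elevation}, Constr. Approx. 43 (2016).

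\bibitem{AMR} R. Ait-Haddou, M.-L. Mazure, H. Render, \emph{Nested sequences of rational spaces: Bernstein approximation, dimension elevation, and P\'olya-type theorems on positive polynomials}, hal-01360889.

\bibitem{AKR} J.M. Aldaz, O. Kounchev, H. Render, \emph{Bernstein operators for exponential polynomials}, arXiv:0805.1618.

\bibitem{AKR2} J.M. Aldaz, O. Kounchev, H. Render, \emph{Bernstein operators for extended Chebyshev systems}, arXiv:0805.1612.

\bibitem{AKR3} J.M. Aldaz, O. Kounchev, H. Render, \emph{Shape preserving properties of generalized Bernstein operators on extended Chebyshev spaces}, arXiv:0805.1614.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{KaRi} S. Karlin, Y. Rinott, \emph{Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions}, J. Multivariate Anal. 10 (1980), 467--498.

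\bibitem{KR} O. Kounchev, H. Render, \emph{On a new method for controlling exponential processes}, arXiv:0901.0327.

\bibitem{LV} L. Lov\'asz, S. Vempala, \emph{The geometry of logconcave functions and sampling algorithms}, Random Structures Algorithms 30 (2007), 307--358.

\bibitem{LK} W.A.J. Luxemburg, J. Korevaar, \emph{Entire functions and M\"untz-Sz\'asz type approximation}, Trans. Amer. Math. Soc. 157 (1971), 23--37.

\bibitem{Maz} M.-L. Mazure, \emph{Bernstein-type operators in Chebyshev spaces}, Numer. Algorithms 52 (2009), 93--128.

\bibitem{MoNe} S. Morigi, M. Neamtu, \emph{Some results for a class of generalized polynomials}, Adv. Comput. Math. 12 (2000), 133--149.
\end{thebibliography}

\end{document}
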